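\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\na}{\nabla}
\newcommand{\si}{\sigma}
\newcommand{\br}{\bar\rho}

\title{A Short Proof of Global Existence for the Compressible Magnetohydrodynamic Equations with Slip Boundary Conditions in 3D Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Huang and Shi proved that the barotropic compressible magnetohydrodynamic equations in a three-dimensional bounded domain with slip boundary conditions have a unique, exponentially decaying, global classical solution when the initial energy is small. Vacuum and large oscillations are allowed, and the smallness threshold depends on the velocity and the magnetic field only through their $H^s$ norms, $s>1/2$. We give a short and self-contained proof of this theorem. All bounds that are uniform in time follow from estimates at the level of the energy and from one differential inequality for a corrected material derivative. No boundary integral has to be estimated, and the magnetic field needs no separate estimates.
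\end{abstract}

\textbf{Keywords:} compressible magnetohydrodynamic equations; global classical solution; slip boundary condition; vacuum; relative energy.

\textbf{AMS subject classifications:} 35Q35, 35K65, 76N10, 76W05

\section{Introduction}

A viscous, electrically conducting, barotropic fluid in a bounded domain $\Omega\subset\mathbb R^3$ is governed by the compressible magnetohydrodynamic (MHD) equations
\begin{equation}\label{mhd}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)+\na P=\mu\Delta u+(\mu+\lambda)\na\div u+(\curl H)\times H,\\
H_t-\curl(u\times H)=-\nu\curl\curl H,\qquad \div H=0.
\end{cases}
\end{equation}
Here $\rho\ge0$ is the density, $u$ the velocity, $H$ the magnetic field and $P=a\rho^\gamma$ the pressure. The constants satisfy $a,\mu,\nu>0$, $\gamma>1$ and $2\mu+3\lambda\ge0$. We prescribe
\begin{equation}\label{ic}
(\rho,\rho u,H)|_{t=0}=(\rho_0,\rho_0u_0,H_0)
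\end{equation}
and, with $n$ the outer unit normal,
\begin{equation}\label{bc}
u\cdot n=H\cdot n=0,\qquad \curl u\times n=\curl H\times n=0\qquad\text{on }\partial\Omega .
\end{equation}
Thus the fluid slips along a perfectly conducting wall.

The small energy theory for compressible flow goes back to Hoff \cite{h95}, whose method combines the effective viscous flux with two time-weighted estimates involving the material derivative of the velocity. In \cite{h02} he treated initial velocities in $H^s$ by splitting the velocity into solutions of linear problems and interpolating. Huang, Li and Xin \cite{hlx} obtained global classical solutions with vacuum in $\mathbb R^3$, and Li, Xu and Zhang \cite{lxz} extended their result to \eqref{mhd}. In a bounded domain with slip, the material derivative is not tangent to the wall, so Hoff's estimates produce boundary integrals. Cai and Li \cite{cl} showed how to bound these for the Navier--Stokes equations. Chen, Huang and Shi \cite{chs} then combined \cite{cl} and \cite{lxz} to solve \eqref{mhd}--\eqref{bc}.

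The two estimates of Hoff and their boundary integrals also underlie later work. This includes the stability theorem of Liu, Wu and Zhong \cite{lwz} for global solutions of \eqref{mhd}--\eqref{bc} with bounded density, and the existence theorem of Xu and Zhong \cite{xz} for $H=0$ and velocities that are small in $H^1$. For the two-dimensional Navier--Stokes equations, Fan, Jiang, Li and L\"u \cite{fjll} recently used a tangential correction of the acceleration as a test function. We use the same correction. Our purpose is to prove the theorem of \cite{chs} with far fewer estimates.

We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\Omega)$ and $\int f$ for $\int_\Omega f\,dx$. The Sobolev spaces on $\Omega$ are $W^{k,p}$ and $H^s$, and $L^2H^1$ stands for $L^2(0,T;H^1)$, and so on. We set
\[
\dot f=D_tf\triangleq f_t+u\cdot\na f,\qquad \si(t)\triangleq\min\{1,t\},\qquad
\br\triangleq\frac1{|\Omega|}\int\rho_0,\qquad \bar P\triangleq P(\br).
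\]
The energy and its initial value are
\[
E(t)\triangleq\int\Big(\frac12\rho|u|^2+\frac12|H|^2+G(\rho)\Big),\qquad
G(\rho)\triangleq\rho\int_{\br}^\rho\frac{P(z)-\bar P}{z^2}\,dz,\qquad C_0\triangleq E(0).
\]

\begin{theorem}\label{th}
Let $\Omega\subset\mathbb R^3$ be bounded, smooth and simply connected. Let $q\in(3,6)$, $s\in(\frac12,1]$, $M_1,M_2>0$ and $\hat\rho\ge\br+1$. Suppose that $(u_0,H_0)\in H^2$ satisfies \eqref{bc} and $\div H_0=0$, that
\begin{equation}\label{data}
0\le\rho_0\le\hat\rho,\qquad \rho_0,P(\rho_0)\in W^{2,q},\qquad \|u_0\|_{H^s}\le M_1,\qquad\|H_0\|_{H^s}\le M_2,
\end{equation}
and that for some $g\in L^2$
\begin{equation}\label{comp}
-\mu\Delta u_0-(\mu+\lambda)\na\div u_0+\na P(\rho_0)-(\curl H_0)\times H_0=\rho_0^{1/2}g .
\end{equation}
There is $\varepsilon>0$, depending only on $\mu,\lambda,\nu,\gamma,a,\br,\hat\rho,s,\Omega,M_1,M_2$, with the following property. If $C_0\le\varepsilon$, then \eqref{mhd}--\eqref{bc} has a unique global classical solution with $0\le\rho\le2\hat\rho$ and
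\begin{equation}\label{class}
\begin{cases}
\rho,P\in C([0,\infty);W^{2,q}),\qquad u,H\in C([0,\infty);H^2),\qquad H_t\in C([0,\infty);L^2),\\
u\in L^\infty_{\rm loc}(0,\infty;W^{3,q}),\qquad H\in L^\infty_{\rm loc}(0,\infty;H^4),\\
u_t,H_t\in L^\infty_{\rm loc}(0,\infty;H^2)\cap H^1_{\rm loc}(0,\infty;H^1).
\end{cases}
\end{equation}
For $r\in[1,\infty)$ and $p\in[1,6]$ there are $C,\eta_0>0$, depending only on $r$ and the quantities listed above, such that for all $t>0$
\begin{equation}\label{decay}
\|\rho-\br\|_r+\|u\|_{W^{1,p}}+\|\sqrt\rho\,\dot u\|_2^2+\|H\|_{H^2}\le C\si(t)^{-2}e^{-\eta_0t}.
\end{equation}
The factor $\si^{-2}$, which equals $1$ for $t\ge1$, can be omitted if $C$ may also depend on
\begin{equation}\label{K}
K\triangleq\|(\rho_0,P(\rho_0),u_0,H_0)\|_{H^2}+\|g\|_2 .
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{chs}, with one necessary correction near $t=0$. There \eqref{decay} is stated for all $t>0$ without a weight and with $C$ independent of $K$. Letting $t\to0$ would then bound $\|H_0\|_{H^2}$ independently of $K$, which is impossible. Indeed, take $\rho_0\equiv1$, $u_0=0$ and $H_0=h(j(x-x_0))$, where $x_0\in\Omega$ and $h\in C_c^\infty(\mathbb R^3)$ is nonzero and solenoidal. These data are admissible for large $j$, since $\|H_0\|_{H^1}\to0$, but $\|H_0\|_{H^2}\to\infty$. The corresponding estimate in \cite{cl} is stated for $t\ge1$.
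\end{remark}

\begin{remark}
As in \cite{cl,chs}, initial vacuum forces $\|\na\rho\|_{r_1}$ to grow exponentially for every $r_1>3$. A zero of $\rho_0$ is carried by the flow, so $\br\le\|\rho-\br\|_\infty\le C\|\rho-\br\|_2^{1-\theta}\|\na\rho\|_{r_1}^\theta$ for some $\theta\in(0,1)$. If $\br>0$, the claim follows from the decay of the energy in Lemma \ref{l-en}.
\end{remark}

The proof in \cite{chs} is a continuity argument for the density and five further functionals. It uses several estimates for the magnetic field, both of Hoff's estimates with their boundary terms, Stein--Weiss interpolation for auxiliary evolution problems, Zlotnik's inequality, and four lemmas on higher derivatives. We replace these by the following steps, in which $U=(u,H)$ is a single unknown and $Y=\|\na U\|_2+\|\rho-\br\|_2$.

\begin{enumerate}
\item We compute the energy on $(0,t)$ relative to a smoothed, time-independent copy of $U_0$. This gives $\int_0^tY^2d\tau\le C\delta^2t^\beta$ with $\beta>1/2$ and $\delta$ small. The fractional regularity of the data enters the a priori estimates only here.
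\item The corrected material derivative $W$ of $U$ is tangent to the wall. Applying the same correction to $\dot W$, we can differentiate the weak formulation without producing a boundary term. With $Z$ the density-weighted $L^2$ norm of $W$ and $X=\|\na W\|_2$, we obtain
\[
Z^2\le CYX,\qquad (Z^2)'+cX^2\le C(Y^2+Y^{10}).
\]
The first inequality is immediate from the weak formulation, and it makes Hoff's first estimate unnecessary. One integration in time now gives the initial smoothing, the exponential decay and the density bound.
\item The local existence time depends only on $K$, so only spatial derivatives of $\rho$ and $P$ remain to be bounded. The first derivatives obey the usual logarithmic estimate. The second are read off from a linear ordinary differential equation along particle paths.
\end{enumerate}

Several ingredients are borrowed. The differential inequality in Step 2 is a form of Hoff's second estimate \cite{h95}. A tangential correction of $\dot u$ was used in \cite{cl} to prove Poincar\'e-type inequalities, and as a test function in \cite{fjll}. Relative energies are familiar from weak--strong uniqueness \cite{fjn}. The decay of $E$ is proved as in \cite{cl,chs,lwz}, the pressure is removed from the elliptic system as in \cite{h02,swz}, and the bound for $\na\rho$ follows \cite{bkm,hlx}. We have not seen Step 1, the elimination of the boundary integrals and of the first estimate, or the treatment of second derivatives in Step 3 in earlier work on this problem.

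Section \ref{s2} reformulates the system. Section \ref{s3} contains the estimates that are uniform in time, Section \ref{s4} treats the derivatives of the density, and Section \ref{s5} completes the proof. Appendix \ref{app} states the linear facts that we use. It also proves the local existence theorem, which \cite{chs} states without proof; second time derivatives are estimated only there.

\section{Preliminaries}\label{s2}

Since $u$ and $H$ satisfy the same boundary conditions, we treat them together. Set
\begin{gather*}
U\triangleq(u,H),\qquad R\triangleq\operatorname{diag}(\rho I_3,I_3),\qquad
LU\triangleq\big(-\mu\Delta u-(\mu+\lambda)\na\div u,\,-\nu\Delta H\big),\\
\V\triangleq\{\Phi=(\phi,\psi)\in H^1:\ \phi\cdot n=\psi\cdot n=0\text{ on }\partial\Omega\}.
\end{gather*}
The equations for $u$ and $H$ become
\begin{equation}\label{sys}
R\dot U+LU+(\na P,0)=Q\triangleq\big((\curl H)\times H,\ H\cdot\na u-H\div u\big).
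\end{equation}
If $U$ satisfies \eqref{bc} and $\Phi\in\V$, then $\int LU\cdot\Phi$ equals
\[
b(U,\Phi)\triangleq\int\big[(2\mu+\lambda)\div u\div\phi+\mu\curl u\cdot\curl\phi+\nu\div H\div\psi+\nu\curl H\cdot\curl\psi\big].
\]
We write the integrand as $A\na U:\na\Phi$ with a constant tensor $A$. By Lemma \ref{l-ell}, the norms $b(\Phi,\Phi)^{1/2}$, $\|\na\Phi\|_2$ and $\|\Phi\|_{H^1}$ are equivalent on $\V$. We shall often use the rules
\begin{equation}\label{rules}
\frac d{dt}\int f=\int(\dot f+f\div u),\quad D_t\na f=\na\dot f-\na f\,\na u,\quad
\dot\rho=-\rho\div u,\quad\dot P=-\gamma P\div u .
\end{equation}
In particular, the mean of $\rho$ is always $\br$. Since $\int Q\cdot U=-\frac12\int|H|^2\div u$ and $\frac d{dt}\int G=-\int(P-\bar P)\div u$, testing \eqref{sys} with $U$ gives the energy identity
\begin{equation}\label{energy}
E'+b(U,U)=0 .
\end{equation}

Extend $n$ smoothly to $\overline\Omega$ and define
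\[
\Gamma\Phi\triangleq\Big(\big((u\cdot\na n)\cdot\phi\big)n,\ \big((u\cdot\na n)\cdot\psi\big)n\Big).
\]
As $u$ is tangent to $\partial\Omega$, we may apply $D_t$ to the boundary identities $\phi\cdot n=\psi\cdot n=0$. Hence, for $\Phi\in L^2H^2\cap H^1H^1$,
\begin{equation}\label{tang}
\Phi(t)\in\V\ \text{ for all }t\quad\Longrightarrow\quad(\dot\Phi+\Gamma\Phi)(t)\in\V\ \text{ for a.e. }t .
\end{equation}
In particular,
\[
W\triangleq\dot U+\Gamma U\in\V .
\]
Put $N\triangleq Q+R\Gamma U=Q+\Gamma(RU)$, and define $S$ by $S:\na\Phi=A\na U:\na\Phi-(P-\bar P)\div\phi$. The weak form of \eqref{sys} is
\begin{equation}\label{weak}
\ell(\Phi)\triangleq\int\big[(RW-N)\cdot\Phi+S:\na\Phi\big]=0\qquad\text{for all }\Phi\in\V .
\end{equation}
Note that the functional $\ell$ is defined on all of $H^1$.

Next, let $\B f\triangleq\na\xi$, where $\Delta\xi=f-|\Omega|^{-1}\int f$ and $\partial_n\xi=0$ on $\partial\Omega$. Set
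\[
v\triangleq u-\frac{\B P}{2\mu+\lambda},\qquad F\triangleq(2\mu+\lambda)\div u-(P-\bar P).
\]
The field $\B P=\B(P-\bar P)$ is tangential and curl free. So $(v,H)$ satisfies \eqref{bc}, and
\begin{equation}\label{ell}
L(v,H)=Q-R\dot U=N-RW,\qquad\na F=(2\mu+\lambda)\na\div v .
\end{equation}

We measure the size of the data $U_0=(u_0,H_0)$ by
\[
\delta\triangleq C_0^{1/2}+\|U_0\|_{H^\beta},\qquad\beta\triangleq\frac{2s+1}4\in\Big(\frac12,s\Big).
\]
For $0\le\rho\le2\hat\rho$, both $G(\rho)$ and $(P-\bar P)(\rho-\br)$ are comparable to $(\rho-\br)^2$. (In the degenerate case $\br=0$ we have $\rho\equiv0$, and all three vanish.)

\begin{lemma}\label{l-data}
Let the data be as in Theorem \ref{th}.

{\rm(a)} If $C_0\le1$, then $\delta\le CC_0^{(1-\beta/s)/6}$, where $C$ depends only on the quantities allowed for $\varepsilon$.

{\rm(b)} For each $t>0$ there is $V\in\V$ such that, with $C=C(\mu,\lambda,\nu,s,\Omega)$,
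\begin{equation}\label{V}
\|V\|_3\le C\delta,\qquad\|V-U_0\|_2^2+t\|\na V\|_2^2\le C\delta^2t^\beta .
\end{equation}
\end{lemma}

\begin{proof}
(a) We have $\|H_0\|_2^2\le2C_0$ and, since $H^s\subset L^3$,
\[
\br\|u_0\|_2^2\le\int\rho_0|u_0|^2+\|\rho_0-\br\|_3\|u_0\|_3^2\le CC_0^{1/3}.
\]
(If $\br=0$, test \eqref{comp} with the first component of $L^{-1}(u_0,0)$ to get $\|u_0\|_2\le C\|H_0\|_2\|H_0\|_3$.) Thus $\|U_0\|_2\le CC_0^{1/6}$, and (a) follows by interpolation between $L^2$ and $H^s$.

(b) Recall that $[L^2,H^1]_\beta=H^\beta$, and that $[L^2,H_0^1]_\beta$ is a closed subspace of $H^\beta$ because $\beta\ne1/2$ \cite[Chapter 1, Sections 9 and 11]{lm}. The map $(w,z)\mapsto w-(w\cdot n)n+zn$ is bounded from $L^2\times L^2$ to $L^2$, and from $H^1\times H^1_0$ to the tangential fields in $H^1$. It sends $(w,w\cdot n)$ to $w$. Therefore the norm of $U_0$ in $[L^2,\V]_\beta=\operatorname{dom}(L^{\beta/2})$ is at most $C\|U_0\|_{H^\beta}$. Moreover $\operatorname{dom}(L^{\beta/2})\subset H^\beta\subset L^3$. By the spectral theorem, $V=e^{-tL}U_0$ satisfies \eqref{V}.
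\end{proof}

We call a solution of \eqref{mhd}--\eqref{bc} with $U(0)=U_0$ \emph{regular on $[0,T]$} if
\begin{equation}\label{reg}
\begin{gathered}
\rho,P,U\in C([0,T];H^2),\qquad U\in L^2H^3,\qquad U_t,\ tU_{tt}\in L^2H^1,\\
\|R^{1/2}U_t\|_2+t^{1/2}\|U_t\|_{H^1}+t\|U_t\|_{H^2}\in L^\infty(0,T).
\end{gathered}
\end{equation}
The following local result needs no smallness. It is proved in Appendix \ref{app}.

\begin{lemma}\label{l-loc}
Let $\rho_0\ge0$, let $U_0$ satisfy \eqref{bc}, $\div H_0=0$ and \eqref{comp}, and let $K$ in \eqref{K} be finite. Then there is a regular solution on some interval $[0,T_0]$. The time $T_0>0$ and a bound for the norms in \eqref{reg} depend on the data only through an upper bound for $K$. A regular solution on any interval $[0,T]$ is unique among the solutions with $\rho,U\in C([0,T];H^2)$ and $U_t\in L^2(\tau,T;H^1)$ for all $\tau>0$.
\end{lemma}

For a regular solution, \eqref{sys} and Lemma \ref{l-ell} give $\|U\|_{W^{2,6}}\le C(1+\|U_t\|_6)$. Multiplication by an element of $W^{1,6}$ is bounded on $W^{1,p}$ for $2\le p\le6$, so \eqref{ell} then gives
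\begin{equation}\label{W3}
\|(v,H)\|_{W^{3,p}}+\|F\|_{W^{2,p}}\le C(1+\|U_t\|_{W^{1,p}}),\qquad2\le p\le6 .
\end{equation}
In both estimates $C$ depends on the solution only through $\|\rho\|_{W^{1,6}}+\|U\|_{H^2}$. Consequently, away from $t=0$ we have $U\in L^\infty H^3$ and $W\in L^\infty H^2\cap H^1H^1$. This justifies the computations of the next section.

\section{A priori estimates (I): lower order estimates}\label{s3}

Let $(\rho,U)$ be a regular solution on $[0,T]$ with data as in Theorem \ref{th}, and put
\[
Y\triangleq\|\na U\|_2+\|\rho-\br\|_2,\qquad Z\triangleq\|R^{1/2}W\|_2,\qquad X\triangleq\|\na W\|_2 .
\]
In this section all constants depend only on $\mu,\lambda,\nu,\gamma,a,\br,\hat\rho,s$ and $\Omega$.

\begin{proposition}\label{pr}
There are constants $0<\delta_0\le\kappa\le1$ such that, if $\delta\le\delta_0$ and
\begin{equation}\label{hyp}
\rho\le2\hat\rho,\qquad\|RU\|_3+\si^{1/4}Y\le2\kappa\qquad\text{on }[0,T],
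\end{equation}
then $\rho\le\frac32\hat\rho$ and $\|RU\|_3+\si^{1/4}Y\le\kappa$ on $[0,T]$.
\end{proposition}

\begin{proof}
For a small fixed $\kappa$, Lemmas \ref{l-en}, \ref{l-main} and \ref{l-rho} below give $\|RU\|_3+\si^{1/4}Y\le C\delta^{1/2}$ and $\rho\le\hat\rho e^{C\delta}$. It remains to take $\delta_0$ small.
\end{proof}

For the rest of the section we assume \eqref{hyp} and $\delta\le\kappa\le1$. The constants $c,C>0$ do not depend on $\kappa$, and $\kappa$ is chosen so small that terms with a factor $C\kappa$ can be absorbed. By H\"older's and Sobolev's inequalities,
\begin{equation}\label{L3}
\|R\Phi\|_3\le C\|R^{1/2}\Phi\|_2^{1/2}\|\na\Phi\|_2^{1/2},\qquad
\Big|\int Q\cdot\Phi\Big|\le C\kappa\|\na U\|_2\|\na\Phi\|_2\qquad(\Phi\in\V).
\end{equation}
We begin with the estimates at the level of the energy.

\begin{lemma}\label{l-en}
There is $\eta\in(0,1]$ such that, on $[0,T]$,
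\begin{equation}\label{en}
E(t)\le C\delta^2e^{-\eta t},\qquad\int_0^te^{\eta\tau}Y^2d\tau\le C\delta^2\si(t)^\beta,\qquad\|RU\|_3\le C\delta^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal I=\int\rho u\cdot\B\rho$. We have $\|\B\rho\|_{H^1}\le C\|\rho-\br\|_2$ and $\|\B\rho_t\|_2=\|\B\div(\rho u)\|_2\le\|\rho u\|_2$. Testing \eqref{sys} with $(\B\rho,0)$, and using \eqref{L3} and $\|\rho u\|_3\le2$, we get
\[
\mathcal I'=\int\rho\dot u\cdot\B\rho+\int\rho u\cdot(\B\rho_t+u\cdot\na\B\rho)\ge\int(P-\bar P)(\rho-\br)-C\|\na U\|_2Y .
\]
Also $|\mathcal I|\le CE\le CY^2$. By \eqref{energy}, for a small constant $c_1$ the function $\tilde E=E-c_1\mathcal I$ is comparable to $E$ and satisfies $\tilde E'+\eta\tilde E+cY^2\le0$ for some $\eta\in(0,1]$. Hence
\[
e^{\eta t}E(t)+\int_0^te^{\eta\tau}Y^2d\tau\le CC_0 .
\]
This proves the first bound in \eqref{en}. It also proves the other two for $t\ge1$, since then $Y\le2$ and $\|RU\|_3\le CE^{1/4}Y^{1/2}$.

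Now fix $t\in(0,1]$ and take $V$ from \eqref{V}. For $\tau\in(0,t)$ let $\Phi(\tau)=U(\tau)-V=(\phi,\psi)$. Since $V$ does not depend on $\tau$, we have $\dot\Phi=\dot U-u\cdot\na V$. Testing \eqref{sys} with $\Phi$ gives
\[
\frac12\frac d{d\tau}\|R^{1/2}\Phi\|_2^2+b(U,\Phi)=\int\Big[(P-\bar P)\div\phi+Q\cdot\Phi-(u\cdot\na V)\cdot R\Phi+\frac12|\psi|^2\div u\Big].
\]
As $\|\psi\|_3\le\|R\Phi\|_3\le C\kappa$, the last three terms contribute at most $C\kappa(\|\na U\|_2+\|\na V\|_2)^2$. Using $\|\rho-\br\|_2^2\le CC_0$ and Young's inequality, we find
\[
\frac d{d\tau}\|R^{1/2}\Phi\|_2^2+cY^2\le C\|\na V\|_2^2+CC_0 .
\]
Integration over $(0,t)$ and \eqref{V} yield
\[
\|R^{1/2}\Phi(t)\|_2^2+\int_0^tY^2d\tau\le C\delta^2t^\beta,
\]
which gives the second bound. Finally, $\|\na\Phi(t)\|_2\le Ct^{-1/4}$ by \eqref{hyp} and \eqref{V}. So \eqref{L3} gives
\[
\|RU(t)\|_3\le C\|V\|_3+C\big(\delta t^{\beta/2}t^{-1/4}\big)^{1/2}\le C\delta^{1/2}.\qedhere
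\]
\end{proof}

The nonlinear terms will be bounded pointwise by means of
\[
m\triangleq|U|+|\na U|+|\rho-\br|.
\]
Clearly $\|m\|_2\le CY$, $|S|\le Cm$ and $|N|\le Cm|RU|$. The next lemma collects estimates at a fixed time.

\begin{lemma}\label{l-stat}
For a.e.\ $t\in(0,T)$,
\begin{align}
Z^2&\le CYX,\label{s1}\\
\|m\|_6+\|(v,H)\|_{H^2}&\le C(Z+Y^{1/3}),\label{st2}\\
\|m^2\|_2+\|N\|_6&\le C(Y+Y^{5/4}X^{3/4}),\label{st3}\\
\|m^2\|_2+\|(v,H)\|_{W^{2,6}}&\le C(X+Y+Y^5).\label{st4}
\end{align}
\end{lemma}

\begin{proof}
The identity $\ell(W)=0$ gives $Z^2\le C(1+\|RU\|_3)\|m\|_2X$, which is \eqref{s1}. By \eqref{ell} and Lemma \ref{l-ell},
\[
\|m\|_6+\|(v,H)\|_{H^2}\le C\big(\|N-RW\|_2+\|\rho-\br\|_6\big)\le C\kappa\|m\|_6+CZ+CY^{1/3},
\]
which proves \eqref{st2}. Next, \eqref{gn} gives $\|U\|_\infty\le C\|m\|_2^{1/2}\|m\|_6^{1/2}$. Therefore
\[
\|m^2\|_2+\|N\|_6\le C\|m\|_2^{1/2}\|m\|_6^{3/2}\le C(Y^{1/2}Z^{3/2}+Y),
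\]
and \eqref{st3} follows from \eqref{s1}. Finally, $\|(v,H)\|_{W^{2,6}}\le C(\|N\|_6+X)$ by \eqref{ell}, and $Y^{5/4}X^{3/4}\le X+Y^5$.
\end{proof}

We come to the main estimate.

\begin{lemma}\label{l-main}
On $[0,T]$,
\begin{equation}\label{main}
e^{\eta t}\big(\si Y^2+\si^2Z^2\big)+\int_0^te^{\eta\tau}(Y+\si X)^2d\tau\le C\delta^2\si(t)^\beta .
\end{equation}
In particular $\si^{1/4}Y\le C\delta$.
\end{lemma}

\begin{proof}
We differentiate the identity $\ell(W)=0$ in time. By \eqref{rules},
\begin{equation}\label{diff}
\begin{aligned}
0=\ell(\dot W)&+\int\big[(R\dot W+\dot RW-\dot N)\cdot W+\dot S:\na W-S:(\na W\na u)\big]\\
&+\int\big[(RW-N)\cdot W+S:\na W\big]\div u .
\end{aligned}
\end{equation}
Applying \eqref{tang} to $W$ gives $\dot W+\Gamma W\in\V$. Hence, by \eqref{weak},
\[
\ell(\dot W)=-\ell(\Gamma W),\qquad\text{where}\quad|\Gamma W|\le Cm|W|,\quad|\na(\Gamma W)|\le Cm(|W|+|\na W|).
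\]
For the other terms we use $|\dot R\Phi|\le Cm|R\Phi|$, $|\dot P|\le Cm$ and $|\Gamma U|+|\na(\Gamma U)|\le Cm^2$. They give
\begin{equation}\label{dots}
D_t(U,\na U)=(W,\na W)+O(m^2),\qquad D_t(RU)=RW+O(m|RU|).
\end{equation}
Now $N$ is bilinear in $RU$ and $(U,\na U)$, with coefficients that are smooth functions of $x$. Thus
\[
\dot S=A\na W+O(m+m^2),\qquad|\dot N|\le Cm|RW|+C|RU|\big(m^2+|W|+|\na W|\big).
\]
Moreover, $\int R\dot W\cdot W$ differs from $\frac12(Z^2)'$ by at most $C\int m|RW||W|$. Inserting these bounds into \eqref{diff}, we obtain
\begin{align*}
\frac12(Z^2)'+b(W,W)
&\le C\int\Big[(m+m^2)(|W|+|\na W|)+m|RW||W|\\
&\qquad\qquad+|RU||W|\big(m^2+|W|+|\na W|\big)\Big]\\
&\le C(Y+\|m^2\|_2)X+CY\|RW\|_3X+C\kappa X^2 .
\end{align*}
In the last step we used $\||RU||W|\|_2\le\|RU\|_3\|W\|_6\le C\kappa X$. By \eqref{L3} and \eqref{s1}, $\|RW\|_3\le CY^{1/4}X^{3/4}$. With \eqref{st3}, the right side is therefore at most $C(YX+Y^{5/4}X^{7/4}+\kappa X^2)$. Young's inequality gives
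\begin{equation}\label{hoff}
(Z^2)'+cX^2\le C(Y^2+Y^{10}).
\end{equation}

No further testing is needed to control $\na U$. Directly from \eqref{rules}, \eqref{dots} and \eqref{st4},
\begin{equation}\label{grad}
\frac d{dt}\|\na U\|_2^2\le CY(X+\|m^2\|_2)\le CY(X+Y+Y^5).
\end{equation}
Let $y=\si\|\na U\|_2^2+\si^2Z^2$, so that $y(0+)=0$ by \eqref{reg}. We have $\si Y^4\le16$ by \eqref{hyp}, and $\si Z^2\le C\si YX$ by \eqref{s1}. Hence \eqref{hoff} and \eqref{grad} give $y'+y+c\si^2X^2\le C(Y^2+\si YX)$. With a smaller $c$, it follows that
\[
y'+y+c\si^2X^2\le CY^2 .
\]
We multiply by $e^{\eta t}$, integrate and use \eqref{en}. Since also $\|\rho-\br\|_2^2\le CE$, this proves \eqref{main}. The last assertion holds because $\beta>1/2$.
\end{proof}

The bound for the density is now a matter of integrating along particle paths.

\begin{lemma}\label{l-rho}
We have $\int_0^T\|F\|_\infty dt\le C\delta$ and $\rho\le\hat\rho e^{C\delta}$.
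\end{lemma}

\begin{proof}
We have $\|F\|_2\le CY$. By \eqref{ell}, \eqref{st4} and $\si Y^4\le16$, also $\|\na F\|_6\le C\si^{-1}(Y+\si X)$. So \eqref{gn} gives
\[
\|F\|_\infty\le C\si^{-3/4}(Y+\si X).
\]
Apply the Cauchy--Schwarz inequality and \eqref{main} on the part of $[0,T]$ in each interval $[2^{-j-1},2^{-j}]$, and on the part in $[1,\infty)$. Since $\beta>1/2$, this yields
\[
\int_0^T\|F\|_\infty dt\le C\delta\sum_{j\ge0}2^{-j(2\beta-1)/4}+C\delta\Big(\int_1^\infty e^{-\eta t}dt\Big)^{1/2}\le C\delta .
\]
Wherever $\rho\ge\hat\rho$ we have $P\ge\bar P$, and hence
\[
(2\mu+\lambda)D_t\ln\rho=-F-(P-\bar P)\le\|F\|_\infty .
\]
Integrating along a particle path from the last time at which $\rho\le\hat\rho$ completes the proof.
\end{proof}

\section{A priori estimates (II): higher order estimates}\label{s4}

We keep the assumptions of Proposition \ref{pr} and bound the quantity \eqref{K} at later times. In this section $C$ may also depend on $K$ and on an upper bound for $T$.

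\begin{lemma}\label{l-h1}
We have
\[
\sup_{0<t\le T}\big(\|\rho\|_{W^{1,6}}+\|U\|_{H^2}+\|\sqrt\rho\,\dot u\|_2\big)+\int_0^T\big(\|u\|_{W^{2,6}}^2+\|U_t\|_{H^1}^2\big)dt\le C .
\]
\end{lemma}

\begin{proof}
Lemma \ref{l-loc} for $t\le T_0$ and \eqref{main} for $t\ge T_0$ give $\sup(Y+Z)+\int_0^TX^2dt\le C$. By Lemma \ref{l-stat}, $(v,H)$ is bounded in $L^\infty H^2\cap L^2W^{2,6}$. Let $z=e+\|\na\rho\|_6$. From $u=v+\B P/(2\mu+\lambda)$ and Lemma \ref{l-ell}(c),
\[
\|\na u\|_\infty\le C(\|v\|_{W^{2,6}}+\ln z),\qquad\|u\|_{W^{2,6}}\le C(\|v\|_{W^{2,6}}+z).
\]
The gradient of the continuity equation therefore gives
\[
z'\le C\|\na u\|_\infty z+C\|\na^2u\|_6\le C(1+\|v\|_{W^{2,6}})\,z\ln z .
\]
By Gronwall's inequality for $\ln z$ we get $z\le C$, so $\B P$ is bounded in $W^{2,6}$. This proves the bounds for $\rho$, $U$ and $u$. The other two follow from $\dot U=W-\Gamma U$ and $U_t=\dot U-u\cdot\na U$.
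\end{proof}

\begin{lemma}\label{l-h2}
We have $\sup_{0\le t\le T}\|(\rho,P)\|_{H^2}\le C$ and $\rho,P\in C([0,T];W^{2,q})$.
\end{lemma}

\begin{proof}
By \eqref{W3} and Lemma \ref{l-h1}, $\|F\|_{L^1H^2}\le C$. Also $F\in L^1W^{2,q}$. Indeed, with $\theta=\frac32-\frac3q<1$, \eqref{reg} gives
\[
\|U_t\|_{W^{1,q}}\le C\|U_t\|_{H^1}^{1-\theta}\|U_t\|_{H^2}^\theta=O(t^{-(1+\theta)/2}),
\]
which is integrable.

Let $\chi$ be the flow of $u$ and $J=\det\na\chi$, as in Lemma \ref{l-flow}. Then $C^{-1}\le J\le C$ and
\begin{equation}\label{lag}
J_t=J\,(\div u)\circ\chi,\qquad\rho\circ\chi=\rho_0J^{-1},\qquad P\circ\chi=P(\rho_0)J^{-\gamma}.
\end{equation}
Since $(2\mu+\lambda)\div u=F+P-\bar P$, the function $J^\gamma$ solves the \emph{linear} equation
\[
\partial_tJ^\gamma=\frac\gamma{2\mu+\lambda}\Big[(F\circ\chi-\bar P)J^\gamma+P(\rho_0)\Big],\qquad J^\gamma|_{t=0}=1 .
\]
For $p\in\{2,q\}$ its coefficients are integrable in time with values in the Banach algebra $W^{2,p}$. Hence $J^\gamma\in C([0,T];W^{2,p})$, with norm at most $C$ when $p=2$. The same holds for $J^{-1}$ and $J^{-\gamma}$, which are smooth functions of $J^\gamma$. We conclude by \eqref{lag} and Lemma \ref{l-flow}.
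\end{proof}

\section{Proof of Theorem \ref{th}}\label{s5}

By Lemma \ref{l-data}(a) and $H^\beta\subset L^3$, we can choose $\varepsilon$ so that $C_0\le\varepsilon$ implies $\delta\le\delta_0$ and $\|(\rho_0u_0,H_0)\|_3\le\kappa$. Let $T^*\ge T_0$ be the supremum of the times $T$ for which there is a regular solution on $[0,T]$. The functions $\|\rho\|_\infty$ and $\|RU\|_3+\si^{1/4}Y$ are continuous, and \eqref{hyp} is strict at $t=0$. By Proposition \ref{pr}, \eqref{hyp} holds on all of $[0,T^*)$.

Suppose that $T^*<\infty$. At each $t_0\in(0,T^*)$ the solution satisfies \eqref{comp} with $g=-\sqrt\rho\,\dot u(t_0)$. By Lemmas \ref{l-h1} and \ref{l-h2}, the quantity \eqref{K} at time $t_0$ is bounded independently of $t_0$. For $t_0$ close to $T^*$, Lemma \ref{l-loc} therefore gives a solution that starts at $t_0$ and exists beyond $T^*$. It agrees with the given one on $[t_0,T^*)$, so the two form a regular solution on a longer interval. This contradiction shows that $T^*=\infty$.

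The assertions in \eqref{class} on $\rho$ and $P$ are Lemma \ref{l-h2}. The continuity of $U$ in $H^2$ and the last line of \eqref{class} are part of \eqref{reg}. Next, \eqref{W3} with $p=q$ and $\B P\in C([0,\infty);W^{3,q})$ give $U\in L^\infty_{\rm loc}(0,\infty;W^{3,q})$. The equation $H_t-\nu\Delta H=\curl(u\times H)$ then gives $H_t\in C([0,\infty);L^2)$ and, by Lemma \ref{l-ell}(b), $H\in L^\infty_{\rm loc}(0,\infty;H^4)$. By compact Sobolev embeddings, $\rho_t$, $\na\rho$, $U_t$ and $\na^2U$ are continuous on $\overline\Omega\times(0,\infty)$, so the solution is classical. Uniqueness in the class \eqref{class} follows from Lemma \ref{l-loc}.

It remains to prove \eqref{decay}. By \eqref{st2}, the definition of $W$ and the bound on $\rho$,
\[
\|u\|_{W^{1,6}}+\|H\|_{H^2}\le C(Z+Y^{1/3}),\qquad\|\sqrt\rho\,\dot u\|_2\le Z+CY^2,\qquad\|\rho-\br\|_r\le CE^{1/\max\{2,r\}} .
\]
So \eqref{en} and \eqref{main} give \eqref{decay} with $\eta_0=\eta/\max\{6,r\}$. On $(0,T_0]$ the left side of \eqref{decay} is bounded in terms of $K$ by Lemma \ref{l-loc}, and $T_0$ depends on the data only through $K$. This proves the last assertion. \qed

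\appendix
\section{Basic lemmas and the local theory}\label{app}

Throughout, $\Omega$ is as in Theorem \ref{th}. We use two cases of the Gagliardo--Nirenberg inequality \cite{nir}:
\begin{equation}\label{gn}
\|f\|_\infty\le C\|f\|_6^{1/2}\|f\|_{W^{1,6}}^{1/2},\qquad\|f\|_\infty\le C\|f\|_2^{1/4}\|\na f\|_6^{3/4}+C\|f\|_2 .
\end{equation}

\begin{lemma}\label{l-ell}
Let $k\ge0$ be an integer and $2\le p<\infty$.

{\rm(a)} $\|\Phi\|_{H^1}^2\le Cb(\Phi,\Phi)$ for all $\Phi\in\V$.

{\rm(b)} The self-adjoint operator on $L^2$ defined by the form $b$ on $\V$ is $L$, with domain the fields in $H^2$ that satisfy \eqref{bc}. If such a field has $L\Phi\in W^{k,p}$, then $\|\Phi\|_{W^{k+2,p}}\le C\|L\Phi\|_{W^{k,p}}$.

{\rm(c)} $\|\B f\|_{W^{k+1,p}}\le C\|f\|_{W^{k,p}}$. If $w\in H^1$ is tangential, then $\B\div w$ is the $L^2$-orthogonal projection of $w$ onto gradients. Moreover,
\begin{equation}\label{log}
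\|\na\B f\|_\infty\le C(1+\|f\|_\infty)\ln(e+\|\na f\|_6).
\end{equation}
\end{lemma}

Part (a) is the div--curl inequality for simply connected domains \cite{gr,vw}; note that $2\mu+\lambda>0$. Part (b) and the first bound in (c) are classical elliptic regularity \cite{adn}; see \cite[Section 2]{cl} for these boundary conditions. Inequality \eqref{log} is the curl-free case of the Beale--Kato--Majda type inequality in \cite[Lemma 2.7]{cl}. It also follows from the bound $|\na_x^2\mathcal G(x,y)|\le C|x-y|^{-3}$ for the Neumann Green function. Since $\B$ annihilates constants,
\[
|\na\B f(x)|\le C\int_\Omega\frac{|f(y)-f(x)|}{|x-y|^3}\,dy\le C\int_0^{\operatorname{diam}\Omega}\min\big\{\|f\|_\infty,\,l^{1/2}\|\na f\|_6\big\}\frac{dl}l ,
\]
and one splits the last integral at $l=(e+\|\na f\|_6)^{-2}$.

\begin{lemma}\label{l-flow}
Let $u\in L^1W^{2,6}$ be tangential, and let $\chi_t=u\circ\chi$, $\chi(0)=\mathrm{id}$. Then $\chi(t)$ is a $C^1$ diffeomorphism of $\overline\Omega$. For $2\le p\le6$, composition with $\chi(t)$ or its inverse is bounded on $W^{2,p}$ and strongly continuous in $t$. The norms of these operators, and $\|(\det\na\chi)^{\pm1}\|_\infty$, are bounded in terms of $\|u\|_{L^1W^{2,6}}$.
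\end{lemma}

\begin{proof}
Differentiate the equation twice in $x$ and use $W^{2,6}\subset C^1$ and Gronwall's inequality. This shows that $\chi$, and then $\chi^{-1}$, is bounded and continuous in $t$ with values in $W^{2,6}$. The bounds follow from the chain rule and $\|fh\|_p\le C\|f\|_{W^{1,p}}\|h\|_6$. Strong continuity follows from the density of smooth functions.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-loc}]
We use the linearization method of Cho, Choe and Kim \cite{cck}; see also \cite{fy}. Write \eqref{sys} as
\begin{gather*}
RU_t+LU=f(\rho,U)\triangleq R\Lambda-(\div\Sigma,0),\\
\Lambda\triangleq(-u\cdot\na u,\ H\cdot\na u-u\cdot\na H-H\div u),\qquad\Sigma\triangleq\big(P+\tfrac12|H|^2\big)I_3-H\otimes H .
\end{gather*}
For tangential $U$ and $\Phi\in\V$ we have $\langle f,\Phi\rangle=\int(R\Lambda\cdot\Phi+\Sigma:\na\phi)$. By \eqref{comp},
\begin{equation}\label{g0}
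f(\rho_0,U_0)-LU_0=R(0)^{1/2}g_0,\qquad\|g_0\|_2\le C_K .
\end{equation}
Here $C_K$ depends only on $K$, $\Omega$ and the coefficients, and $C_M$ below may depend on $M$ as well.

For $M\ge1$ and $T\le M^{-2}$, let $\mathcal K$ be the set of $\tilde U\in C([0,T];\V)$ with $\tilde U(0)=U_0$ and
\[
[\tilde U]\triangleq\|\tilde U\|_{L^\infty H^2\cap L^2H^3}+\|(\tilde U_t,t\tilde U_{tt})\|_{L^2H^1}+\|(\tilde H_t,t\tilde H_{tt})\|_{L^\infty L^2}\le M .
\]
This set is convex and compact in $C([0,T];\V)$. It contains $e^{-tL}U_0$ if $M\ge C_K$. Given $\tilde U\in\mathcal K$, we solve the linear problems
\begin{equation}\label{lin}
\rho_t+\div(\rho\tilde u)=0,\qquad RU_t+LU=f\triangleq f(\rho,\tilde U),\qquad(\rho,U)(0)=(\rho_0,U_0).
\end{equation}

\emph{Step 1: the coefficients.} Put $d=1+\|\na\tilde U_t\|_2$ and $h=d+t\|\na\tilde U_{tt}\|_2$. Then $\int_0^Th\,dt\le C_MT^{1/2}$. Also $td^2\le C_M$, because $t\|\na\tilde U_t\|_2^2$ has lower limit $0$ at $t=0$ and its derivative is at most $h^2$. Since $\|\tilde u\|_{L^1H^3}\le1$, formula \eqref{lag} and Lemma \ref{l-flow} show that $\rho$ and $P$ are bounded by $C_K$ in $C([0,T];H^2)$. Their transport equations then give
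\[
\|(\rho_t,P_t)\|_{H^1}\le C_M,\qquad\|(\rho_{tt},P_{tt})\|_2\le C_Md .
\]
With $\Lambda$ and $\Sigma$ evaluated at $(\rho,\tilde U)$, H\"older's inequality gives
\[
\|\Lambda\|_3+\|\Sigma_t\|_2+t\|\Sigma_{tt}\|_2\le C_M,\qquad\|\Lambda_t\|_2\le C_Md .
\]
Moreover, $t\Lambda_{tt}$ is the sum of a term of norm at most $C_Mh$ in $L^2$ and a term of norm at most $Ctd^2\le C_M$ in $L^{3/2}$. By Leibniz' rule,
\begin{equation}\label{ft}
|\langle f_t,\Phi\rangle|+t|\langle f_{tt},\Phi\rangle|\le C_M\big(\|\na\Phi\|_2+h\|R^{1/2}\Phi\|_2\big)\qquad(\Phi\in\V).
\end{equation}

\emph{Step 2: the linear problem.} Let $\Pi_j$ be the projection onto the first $j$ eigenfunctions of $L$, and let $R_j=R+j^{-1}I_6$. Solve the linear ordinary differential equation $\Pi_j(R_jU^j_t+LU^j-f)=0$ in the range of $\Pi_j$, with $U^j(0)=\Pi_jU_0$. Then $V_1=U^j_t$ and $V_2=tU^j_{tt}$ belong to $H^1(0,T)$. They satisfy, after projection by $\Pi_j$,
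\begin{align*}
R_j\partial_tV_1+LV_1&=f_t-R_tV_1,\\
R_j\partial_tV_2+L(V_1+V_2)&=f_t+tf_{tt}-R_t(V_1+2V_2)-tR_{tt}V_1 .
\end{align*}
Set $z^2=\sum_i\|R_j^{1/2}V_i\|_2^2$ and $k^2=\sum_i\|\na V_i\|_2^2$. We have $V_2(0)=0$ because $V_2/t$ is square integrable. So $z(0)\le\|g_0\|_2$ by \eqref{g0}.

Test the two equations with $V_1$ and $V_2$ and add. The terms with $L$ give at least $\frac12\sum_ib(V_i,V_i)$. Each integral $\int R_tV_i\cdot V_l$ is bounded by $C_Mzk$, as one sees by inserting $\rho_t=-\div(\rho\tilde u)$ and integrating by parts. The term with $R_{tt}$ is bounded by $C_Mtdk^2\le C_MT^{1/2}k^2$. For $T$ small in terms of $K$ and $M$, \eqref{ft} thus gives
\[
(z^2)'+ck^2\le C_Mh(1+z^2),\qquad\text{and so}\qquad\sup_{[0,T]}z^2+\int_0^Tk^2dt\le C_K .
\]
A weak limit $U$ of $U^j$ solves \eqref{lin} and obeys the same bounds. It is the only solution in $H^1(0,T;\V)$, by the same energy estimate for a difference of solutions.

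\emph{Step 3: the fixed point.} We have $\|f\|_{H^1}\le C_M$ and $\|f\|_2\le C_K(1+\|\tilde U\|_{W^{1,3}}^2)$, where
\[
\|\tilde U-U_0\|_{W^{1,3}}^2\le C\|\tilde U-U_0\|_{H^1}\|\tilde U-U_0\|_{H^2}\le C_MT^{1/2}.
\]
Step 2 and Lemma \ref{l-ell}(b), applied to $LU=f-RU_t$, now give $[U]\le C_K+C_MT^{1/2}$. We choose first $M$ and then $T=T_0$, both in terms of $K$, so that $U\in\mathcal K$. The map $\tilde U\mapsto U$ is continuous on $\mathcal K$. Indeed, the pairs $(\rho,U)$ lie in a compact subset of $C([0,T];H^1)$, one can pass to the limit in \eqref{lin}, and \eqref{lin} has only one solution. Schauder's theorem gives a fixed point.

For this fixed point, $U\in L^2H^3\cap H^1H^1\subset C([0,T];H^2)$ and $td^2\le C_K$. Also $LU_t=f_t-R_tU_t-RU_{tt}$ with $\|f_t-R_tU_t\|_2\le C_Kd$, so $t\|U_t\|_{H^2}\le C_K$. This proves \eqref{reg}.

To see that $\div H=0$, write the equation for $H$ as
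\[
H_t+u\div H-\nu\na\div H=\curl(u\times H-\nu\curl H).
\]
The field in parentheses is normal to $\partial\Omega$, so the right side is orthogonal to gradients. Testing with $\zeta=\B\div H$ gives $\frac12(\|\zeta\|_2^2)'+\nu\|\div H\|_2^2\le\|u\|_\infty\|\div H\|_2\|\zeta\|_2$. As $\zeta(0)=0$, we get $\div H=0$.

\emph{Step 4: uniqueness.} Let $(\rho,U)$ be regular, and let $(\rho_1,U_1)$ be another solution as in the statement. The differences $\theta=\rho_1-\rho$ and $\Phi=U_1-U=(\phi,\psi)$ satisfy
\begin{gather*}
\theta_t+\div(\theta u)=-\div(\rho_1\phi),\\
R_1\Phi_t+L\Phi=(R_1-R)(\Lambda-U_t)+R_1(\Lambda_1-\Lambda)-(\div(\Sigma_1-\Sigma),0),
\end{gather*}
where the index $1$ now refers to the second solution. Let $z^2=\|\theta\|_2^2+\|R_1^{1/2}\Phi\|_2^2$. Then $\|\Sigma_1-\Sigma\|_2\le Cz$ and $\|\Lambda_1-\Lambda\|_2+\|\div(\rho_1\phi)\|_2\le C\|\na\Phi\|_2$. Testing with $\theta$ and $\Phi$, and treating $\partial_tR_1$ as in Step 2, we get
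\[
(z^2)'+c\|\na\Phi\|_2^2\le C\big(1+\|U_t\|_3^2+\|\div u\|_\infty\big)z^2 .
\]
The coefficient is integrable by \eqref{reg}, and $z$ is continuous with $z(0)=0$. Hence $z=0$, and then $\Phi=0$.
\end{proof}

\end{document}
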